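\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title[Genuine principal series types by wall crossing]{Genuine principal series types and the local Shimura correspondence by wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

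\begin{abstract}
We give a short proof of R.~Wang's theorem on types and affine Hecke algebras for the genuine principal series of tame Brylinski--Deligne covers. The type property and the Hecke relations both come from one calculation in rank one, valid in every depth. No intertwining theorem, reduction to depth zero, theory of covers or distinguished character is used. The hypothesis on the residual characteristic is weakened as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field, with ring of integers $O_F$, maximal ideal $\p=\varpi O_F$, normalized valuation $\val$ and residue field of order $q$. Let $G=\mathbf G(F)$ be a split connected reductive group, $T=\mathbf T(F)$ a split maximal torus and $B=TU$ a Borel subgroup.

Roche \cite{Ro} attached to each smooth character of $\mathbf T(O_F)$ a character of an open compact subgroup of $G$. Excluding some small primes, he showed that it is a Bushnell--Kutzko type \cite{BK} for the corresponding principal series block, and he computed its Hecke algebra.

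Suppose next that $F$ contains $n$ distinct $n$-th roots of unity, and let $\ol G$ be a Brylinski--Deligne extension of $G$ by $\mu_n$. It has a principal endoscopic group $G_{Q,n}$, which is split and linear, with cocharacter lattice $Y_{Q,n}$. Savin's local Shimura correspondence \cite{Sa1,Sa2}, in the generality of \cite{GG}, matches the Iwahori--Hecke algebras of $\ol G$ and $G_{Q,n}$ when $p\nmid n$. Wang \cite[Theorem 1.1]{Wa} extended this to ramified principal series, and our purpose is to simplify the proof of that theorem. We assume throughout that
\begin{equation}\label{hyp}
\begin{gathered}
p\nmid n,\qquad p\ne2\text{ if the Dynkin diagram has a double bond},\\
p\neq3\text{ if it has a triple bond}.
\end{gathered}
\end{equation}
These conditions are implied by those of \cite{Wa}, which also require, for instance, $p>m+1$ in type $A_m$ and $p>7$ in type $E_8$.

Sections 2 and 3 fix the notation and recall the standard facts that we use. The two parts of the theorem are proved in Sections 4 and 5.

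\begin{thm}[Theorems \ref{type} and \ref{LSC}]\label{main}
Assume \eqref{hyp}, and let $s$ be a splitting of $\ol G$ over $\mathbf G(O_F)$. Take a smooth genuine character $\chi$ of $\ol{\mathbf T}(O_F)$ and an irreducible representation $\pi_\chi$ of $\ol T$ containing it. Define a character of $\mathbf T_{Q,n}(O_F)$ by $\chi_{Q,n}(y(c))=\chi(s(y(c)))$, where $y\in Y_{Q,n}$ and $c\in O_F^\times$.
\begin{itemize}
\item[(i)] The pair $(\ol{J_\chi},\rho_\chi)$ given by \eqref{Jchi} is a $[\ol T,\pi_\chi]_{\ol G}$-type.
\item[(ii)] The subspaces
\[
\HH(W_{\chi,\ex})\subset\HH(\ol G,\rho_\chi),\qquad \HH(W_{\chi_{Q,n},\ex})\subset\HH(G_{Q,n},\rho_{\chi_{Q,n}})
\]
defined by \eqref{Hex} are affine Hecke algebras with parameter $q$, and there is a $\C$-algebra isomorphism $\Upsilon:\HH(W_{\chi_{Q,n},\ex})\to\HH(W_{\chi,\ex})$ matching their standard bases.
\end{itemize}
\end{thm}

The pairs and the subspaces are those of \cite{Wa}. The proof given there has four stages. Depth zero is treated by means of the pro-$p$ Iwahori--Hecke algebra of \cite{GGK}. Positive depth is reduced to depth zero by Roche's intertwining theorem and an induction over Levi subgroups. Part (i) is then deduced from the theory of covers of \cite{BK}. Lastly, a cocycle is trivialized with the help of an auxiliary covering group, the Weyl-invariant characters of \cite{GG}, and an extension theorem for linear groups.

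We need none of these tools. We place $(\ol{J_\chi},\rho_\chi)$ in a family of pairs, with idempotents $\I_x$, indexed by the generic points $x$ of the apartment. The walls in the direction of a root $\alpha$ are shifted by half the depth of $\chi$ on $\alpha^\vee$. If a single wall separates $x$ from $y$, then $\I_x\I_y\I_x$ is a sum of $q$ terms, which Lemma \ref{wall} evaluates in a few lines. Moving $y$ to infinity gives (i), and moving it through the orbit of $x$ gives the Hecke relations. The cocycle disappears because the reflections that matter have canonical lifts modulo $\ker\chi$ (Lemma \ref{ext}). The support of the whole Hecke algebra plays no role, although the method also determines it (\S\ref{complement}).

Several ideas are borrowed from the linear case. The groups and the inequality \eqref{depth} are Roche's. Families of types indexed by points appear in \cite{KY,AFMO}. The operators $\theta_{x,y}$, the notion of a relevant wall and the formal arguments of \S\ref{relations} are adapted from Adler--Fintzen--Mishra--Ohara \cite[\S3]{AFMO}, in the tradition of \cite{HL,Mo}. Their theory is axiomatic and reaches types of positive depth by comparison with depth zero; here Lemma \ref{wall} replaces both the axioms and the comparison. Proving the type property through injectivity of the Jacquet map is Blondel's method \cite{Bl1,Bl2}, which Ricci \cite{Ri} applies to the principal series of quasi-split linear groups. Related identities between idempotents are used by Dat \cite{Da}. We quote no result from the papers in this paragraph.

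\section{Preliminaries}

\subsection{Brylinski--Deligne central extension}
Write $Y$ for the cocharacter lattice of $\mathbf T$, $\Phi\supset\Phi^+$ for the roots and the roots in $B$, and $W$ for the Weyl group. Fix a Chevalley system $(e_\alpha)_{\alpha\in\Phi}$ defining $\mathbf G(O_F)$. As in \cite{Wa}, the cover $\ol G$ is given by a pair $(D,\eta=1)$. Let $Q(y)=D(y,y)$ be its $W$-invariant quadratic form and $B_Q(y,z)=Q(y+z)-Q(y)-Q(z)$. A bar denotes a preimage in $\ol G$. The word \emph{genuine} means that $\mu_n$ acts by a fixed embedding $\epsilon:\mu_n\to\C^\times$. Put
\[
Y_{Q,n}=\{y\in Y:B_Q(y,Y)\subset n\Z\},\qquad n_\alpha=n/\gcd(n,Q(\alpha^\vee)).
\]
Then $G_{Q,n}$ is the split group with cocharacter lattice $Y_{Q,n}$, roots $\alpha/n_\alpha$ and coroots $n_\alpha\alpha^\vee$, and $\mathbf T_{Q,n}$ is its split maximal torus.

We recall the basic rules of computation in $\ol G$; see \cite{BD} and \cite[\S2]{GG}. The extension splits uniquely over each unipotent algebraic subgroup, so these splittings are compatible with conjugation. We regard such subgroups as subgroups of $\ol G$, and write $\ol e_\alpha$ for the lift of $e_\alpha$. For $u\in F^\times$, the elements
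\[
\ol w_\alpha(u)=\ol e_\alpha(u)\ol e_{-\alpha}(-1/u)\ol e_\alpha(u),\qquad \ol h_\alpha(u)=\ol w_\alpha(u)\ol w_\alpha(1)^{-1}
\]
satisfy
\begin{gather}
\ol w_\alpha(u)=\ol w_\alpha(-u)^{-1}=\ol w_{-\alpha}(-1/u),\label{w}\\
\ol h_\alpha(u)\ol h_\alpha(v)=(u,v)_n^{Q(\alpha^\vee)}\,\ol h_\alpha(uv).\label{h}
\end{gather}
Lifts of $y(u)$ and $z(v)$, where $y,z\in Y$, have commutator $(u,v)_n^{B_Q(y,z)}$.

As $p\nmid n$, the Hilbert symbol is trivial on $O_F^\times\times O_F^\times$, and $(\varpi,-)_n$ maps $O_F^\times/(1+\p)$ onto $\mu_n$. In particular $\ol T_0:=\ol{\mathbf T}(O_F)$ is abelian. Since $O_F$ is $n$-divisible, $s\circ e_\alpha=\ol e_\alpha$ on $O_F$. Hence $\ol h_\alpha(c)=s(\alpha^\vee(c))$ for $c\in O_F^\times$.

\subsection{Affine roots and the length function}\label{affine}
The group $W_\ex=Y\rtimes W$ acts on $V=Y\otimes\R$, and therefore on the affine roots $a=\alpha+k$, with $\alpha\in\Phi$ and $k\in\Z$. Let $H_a$ be the zero set of $a$ and $s_a$ the reflection in it, and let $\mathsf t_v$ be the translation by $v$. Let $\ol N$ be the normalizer of $\ol T$. It acts on $V$ through the usual surjection $\pr:\ol N\to W_\ex$, which has kernel $\ol T_0$ and sends the lifts of $y(\varpi^{-1})$ to $\mathsf t_y$. For $a=\alpha+k$, set
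\[
U_a=\ol e_\alpha(\p^k),\qquad M_a=\{\ol w_\alpha(u):\val(u)=k\}\subset\pr^{-1}(s_a).
\]
The uniqueness of unipotent splittings and \eqref{w} give
\begin{equation}\label{M}
gU_ag^{-1}=U_{ga},\qquad gM_ag^{-1}=M_{ga},\qquad M_a=M_a^{-1}=M_{-a}\qquad(g\in\ol N).
\end{equation}

Fix $\chi$ as in Theorem \ref{main}. Let $N_\chi$ be its stabilizer in $\ol N$, and $W_\chi=\pr(N_\chi)$. The commutator formula shows that
\begin{equation}\label{A}
A:=\pr^{-1}(Y_{Q,n})\text{ is abelian and equals }N_\chi\cap\ol T.
\end{equation}
For $a=\alpha+k$, $c\in O_F^\times$ and any $u$ of valuation $k$, put
\begin{equation}\label{chia}
\chi_a(c):=\chi\big(\ol w_\alpha(cu)\ol w_\alpha(u)^{-1}\big)=\epsilon\big((\varpi,c)_n\big)^{kQ(\alpha^\vee)}\,\chi\big(s(\alpha^\vee(c))\big).
\end{equation}
The second equality follows from \eqref{h}, and shows that $\chi_a$ is a character of $O_F^\times$ independent of $u$. The first expression shows that $\chi_{wa}=\chi_a$ for $w\in W_\chi$. Thus $W_\chi$ preserves
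\[
\Phi_{\chi,\af}=\{a:\chi_a=1\}=\{a: M_a\text{ lies in a single coset of }\ker\chi\}.
\]
If $a\in\Phi_{\chi,\af}$, $m\in M_a$ and $t\in\ol T_0$, then $tmt^{-1}\in M_a$, so $\chi(tmt^{-1}m^{-1})=1$. This says that $s_a\in W_\chi$. We obtain subgroups
\[
W_\chi^0:=\langle s_a:a\in\Phi_{\chi,\af}\rangle\ \subset\ W_{\chi,\ex}:=W_\chi^0\,Y_{Q,n}\ \subset\ W_\chi .
\]

Call the hyperplanes $H_a$ with $a\in\Phi_{\chi,\af}$ \emph{relevant}, and call the components of their complement \emph{$\chi$-alcoves}. Fix $x_0\in V$ with $0<\alpha(x_0)<1/2$ for all $\alpha\in\Phi^+$, and let $A_{\chi,0}$ be its $\chi$-alcove. For $w\in W_\chi$, let $\ell(w)$ be the number of relevant hyperplanes separating $x_0$ from $wx_0$.

We use the following facts on affine reflection groups \cite[V, \S3]{Bou}. The group $W_\chi^0$ is simply transitive on $\chi$-alcoves. It is a Coxeter group, with length function $\ell$, on the set $S_\chi^0$ of reflections in the faces of $A_{\chi,0}$. Every $s_a$ with $a\in\Phi_{\chi,\af}$ is $W^0_\chi$-conjugate to a member of $S^0_\chi$.

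\subsection{An identity in rank one}
Expanding the last term of \eqref{w} gives
\begin{equation}\label{bruhat}
\ol e_\alpha(u)=\ol e_{-\alpha}(1/u)\,\ol w_\alpha(u)\,\ol e_{-\alpha}(1/u).
\end{equation}

\begin{lm}\label{swap}
Let $u,v\in F$, with $\val(u)=k\in\Z$ and $c:=1+uv\in O_F^\times$. Then
\[
\ol e_\alpha(u)\,\ol e_{-\alpha}(v)=\ol e_{-\alpha}(v/c)\;h\;\ol e_\alpha(u/c)
\]
for an element $h\in\ol T_0$ with $\chi(h)=\chi_{\alpha+k}(c)$.
\end{lm}

\begin{proof}
Take $h=\ol w_\alpha(u)\ol w_\alpha(u/c)^{-1}$. By \eqref{bruhat}, applied first to $u$ and then to $u/c$, the left side is
\[
\ol e_{-\alpha}(1/u)\,h\,\ol w_\alpha(u/c)\,\ol e_{-\alpha}(c/u)=\ol e_{-\alpha}(1/u)\,h\,\ol e_{-\alpha}(-c/u)\,\ol e_\alpha(u/c).
\]
Now $h$ lies over $\alpha^\vee(c)$, and $1/u-c^{-2}(c/u)=v/c$.
\end{proof}

\section{Review of types}

\subsection{Inertial support and Hecke algebras}\label{support}
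All representations are smooth and complex. We take from the general theory only the existence and uniqueness of cuspidal support (\cite[\S2]{BZ}; for covering groups see \cite{BJ,FP}). It says that an irreducible representation $\Pi$ of $\ol G$ embeds in a normalized parabolic induction of an irreducible cuspidal representation $\pi$ of some Levi subgroup $\ol L$. Moreover, all cuspidal pairs $(\ol L,\pi)$ whose induction has $\Pi$ as a subquotient are conjugate. The class $[\ol L,\pi]_{\ol G}$ of such a pair under conjugation and unramified twisting is the \emph{inertial support} of $\Pi$.

Let $\rho$ be a character of an open compact subgroup $J$. The pair $(J,\rho)$ is an \emph{$\mathfrak s$-type} if the irreducible representations containing $\rho$ are precisely those of inertial support $\mathfrak s$.

We calculate in the convolution algebra of compactly supported measures on $\ol G$, which acts on every smooth representation. It contains the elements of $\ol G$, the Haar probability measure $[K]$ of each compact subgroup $K$, and, once a Haar measure is chosen, $\HH=C_c^\infty(\ol G)$. The idempotent $\I=\rho^{-1}[J]$ is the projection onto $\rho$-isotypic vectors, and $j\I=\I j=\rho(j)\I$ for $j\in J$. The Hecke algebra of $(J,\rho)$ is $\HH(\ol G,\rho)=\I\HH\I$. Its elements supported in $JgJ$ are the multiples of $\I g\I$. We also write $\I_T=\chi^{-1}[\ol T_0]$.

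\subsection{Types for the covering torus}
The next lemma is \cite[Lemma 3.5]{Wa}; see \cite{KT} for wild covers. We include the argument.

\begin{lm}\label{torus}
An irreducible representation of $\ol T$ contains $\chi$ if and only if it is an unramified twist of $\pi_\chi$.
\end{lm}

\begin{proof}
An irreducible representation is finite-dimensional, as the centre of $\ol T$ has finite index. If it contains $\chi$, then by \eqref{A} it contains a character of $A$ extending $\chi$, and by Mackey's criterion it is induced from that character. Two such extensions differ by a character of $A/\ol T_0=Y_{Q,n}$, which extends to $\ol T/\ol T_0=Y$. The converse is clear.
\end{proof}

\section{The structure of Hecke algebras}

\subsection{A family of pairs}
Let $r_\alpha$ be the least integer $r\ge0$ such that $\chi_\alpha$ is trivial on $1+\p^{r+1}$. All the $\chi_{\alpha+k}$ agree on $1+\p$, so the function $\alpha\mapsto r_\alpha$ is $W_\chi$-invariant. Also $r_{-\alpha}=r_\alpha$. If $\alpha$, $\beta$ and $\gamma=i\alpha+j\beta$ are roots, with $i,j$ positive integers, then
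\begin{equation}\label{depth}
r_\gamma\le\max(r_\alpha,r_\beta).
\end{equation}
Indeed, the three roots lie in one irreducible component, and $|\gamma|^2\gamma^\vee=i|\alpha|^2\alpha^\vee+j|\beta|^2\beta^\vee$. By \eqref{hyp}, we have $b\gamma^\vee\in\Z\alpha^\vee+\Z\beta^\vee$ for some $b\in\{1,2,3\}$ prime to $p$, and the groups $1+\p^{r+1}$ are $b$-divisible. This is the only use of the conditions on bonds.

The \emph{walls} are the hyperplanes $\{\alpha+k=r_\alpha/2\}$, with $\alpha\in\Phi$ and $k\in\Z$. The roots $\alpha$ and $-\alpha$ give the same walls, $W_\chi$ permutes the walls, and relevant hyperplanes are walls. A point on no wall is \emph{generic}, and a component of the set of generic points is a \emph{chamber}. From now on $x,y,z$ denote generic points, and $d(x,y)$ is the number of walls separating $x$ from $y$. If $d(x,y)>0$, a segment in general position between the two chambers provides a point $x'$ with
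\begin{equation}\label{step}
d(x,x')=1,\qquad d(x',y)=d(x,y)-1.
\end{equation}

Define
\[
f_x(\alpha)=\lceil r_\alpha/2-\alpha(x)\rceil,\qquad U_{\alpha,x}=\ol e_\alpha(\p^{f_x(\alpha)}),\qquad \ol J_x=\langle\ol T_0,\ U_{\alpha,x}:\alpha\in\Phi\rangle .
\]
Genericity gives $f_x(\alpha)+f_x(-\alpha)=r_\alpha+1$. In the situation of \eqref{depth}, the integer $if_x(\alpha)+jf_x(\beta)$ exceeds $r_\gamma/2-\gamma(x)$, so it is at least $f_x(\gamma)$. Let $P\subset\Phi$ be any positive system, with maximal unipotent subgroup $U_P$. By Chevalley's commutator formula, the product $U_{P,x}=\prod_{\alpha\in P}U_{\alpha,x}$ is then an open compact subgroup of $U_P$, independent of the order of the factors \cite[\S3]{St}. The next lemma follows by a standard argument; compare \cite[\S6.4]{BT}.

\begin{lm}\label{group}
For every $P$ we have $\ol J_x=U_{P,x}\ol T_0U_{-P,x}$. In particular $\ol J_x$ is open and compact. There is a character $\rho_x$ of $\ol J_x$ which extends $\chi$ and is trivial on every $U_{\alpha,x}$.
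\end{lm}

\begin{proof}
Note that $\ol T_0$ normalizes each $U_{\alpha,x}$. Put $K=\ker\chi$. Lemma \ref{swap}, with $c\in1+\p^{r_\alpha+1}$, gives $U_{\alpha,x}KU_{-\alpha,x}=U_{-\alpha,x}KU_{\alpha,x}$. So the set $X=U_{P,x}KU_{-P,x}$ does not change when a simple root of $P$ is replaced by its negative, and it is therefore independent of $P$. It follows that $X$ is stable under left multiplication by $K$ and by every $U_{\alpha,x}$. Thus it is the group that they generate, and it is normal in $\ol J_x=\ol T_0X$. Uniqueness of factorization in the big cell gives $X\cap\ol T_0=K$, so $\ol J_x/X=\ol T_0/K$.
\end{proof}

We set
\begin{equation}\label{Jchi}
(\ol{J_\chi},\rho_\chi):=(\ol J_{x_0},\rho_{x_0}).
\end{equation}
With $c_\alpha=r_\alpha+1$, the exponent $f_{x_0}(\alpha)$ is $\lfloor c_\alpha/2\rfloor$ for $\alpha>0$ and $\lfloor (c_\alpha+1)/2\rfloor$ for $\alpha<0$. So this is the pair of \cite[\S4.2]{Wa}.

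Let $\I_x$ be the idempotent of $(\ol J_x,\rho_x)$. It depends only on the chamber of $x$, and
\begin{equation}\label{factor}
\I_x=[U_{P,x}]\,\I_T\,[U_{-P,x}]\ \text{ for all }P,\qquad g\I_x=\I_{gx}\,g\ \text{ for }g\in N_\chi.
\end{equation}
The first formula comes from Lemma \ref{group}. The second comes from \eqref{M}, since $U_{\alpha,x}$ is the union of the $U_a$ with $a\in\alpha+\Z$ and $a(x)>r_\alpha/2$.

\begin{lm}\label{between}
If no wall separates $y$ from both $x$ and $z$, then $\I_x\I_y\I_z=\I_x\I_z$.
\end{lm}

\begin{proof}
The hypothesis says that each $f_y(\alpha)$ lies between $f_x(\alpha)$ and $f_z(\alpha)$. Choose $P$ with $\alpha(x-z)\ge0$ for all $\alpha\in P$. Then $U_{P,y}\subset U_{P,x}$ and $U_{-P,y}\subset U_{-P,z}$. So the three factors of $\I_y$ in \eqref{factor} are absorbed by $\I_x$ and $\I_z$.
\end{proof}

\subsection{Crossing a wall}
This is the calculation on which the paper rests.

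\begin{lm}\label{wall}
Suppose that exactly one wall $H$ separates $x$ from $y$.
\begin{itemize}
\item[(i)] If $H$ is not relevant, then $q\,\I_x\I_y\I_x=\I_x$.
\item[(ii)] If $H=H_a$ with $a\in\Phi_{\chi,\af}$, then $E=q^{1/2}\I_xm\I_x$ is independent of $m\in M_a$, and
\[
q\,\I_x\I_y\I_x=E^2=\I_x+(q^{1/2}-q^{-1/2})E.
\]
\end{itemize}
\end{lm}

\begin{proof}
Write $H=\{a=r/2\}$, where $a=\alpha+k$, $r=r_\alpha$ and $a(x)<r/2<a(y)$. Then $H$ is relevant if and only if $\chi_a=1$, and the sign of $a$ in (ii) is immaterial by \eqref{M}. We have
\[
f_y(\alpha)=k,\qquad f_x(\alpha)=k+1,\qquad f_x(-\alpha)=r-k=f_y(-\alpha)-1,
\]
and $f_x=f_y$ on the other roots. Take $P\ni\alpha$. Then $U_{-P,y}\subset U_{-P,x}$, and the elements $\ol e_\alpha(u)$ with $u\in\p^k/\p^{k+1}$ represent $U_{P,y}/U_{P,x}$. By \eqref{factor},
\[
q\,\I_x\I_y\I_x=\I_x+S,\qquad S=\sum_{0\ne u\in\p^k/\p^{k+1}}\I_x\,\ol e_\alpha(u)\,\I_x .
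\]

(i) There is a unit $c$ with $c-1\in\p^r$ and $\chi_a(c)\neq1$. For $r=0$ this holds because $\chi_a\ne1$, and for $r>0$ by the minimality of $r$. For $u$ of valuation $k$, put $v=(c-1)/u\in\p^{r-k}$. Both $\ol e_{-\alpha}(v)$ and $\ol e_{-\alpha}(v/c)$ lie in $U_{-\alpha,x}$, so Lemma \ref{swap} gives
\[
\I_x\,\ol e_\alpha(u)\,\I_x=\I_x\,\ol e_\alpha(u)\ol e_{-\alpha}(v)\,\I_x=\chi_a(c)\,\I_x\,\ol e_\alpha(u/c)\,\I_x .
\]
Summing over $u$, we find $S=\chi_a(c)S$. Hence $S=0$.

(ii) The element $E$ is independent of $m$ because $M_a$ lies in one coset of $\ker\chi$. Here $r=0$, so $\ol e_{-\alpha}(1/u)\in U_{-\alpha,x}$. By \eqref{bruhat}, each of the $q-1$ terms of $S$ equals $q^{-1/2}E$. The reflection $s_a\in W_\chi$ fixes the common face of the chambers of $x$ and $y$, so it exchanges them. As $m^{-1}\in M_a$, we get $E^2=q\,\I_xm\I_xm^{-1}\I_x=q\,\I_x\I_y\I_x$.
\end{proof}

\begin{cor}\label{invertible}
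For all $x,y$, the element $\I_y\I_x$ has an inverse in $\I_x\HH\I_y$, that is, an element $\varphi$ with $\varphi\I_y\I_x=\I_x$ and $\I_y\I_x\varphi=\I_y$. Hence $\I_y:\I_x\VV\to\I_y\VV$ is bijective for every representation $\VV$.
\end{cor}

\begin{proof}
By \eqref{step} and Lemma \ref{between}, it suffices to treat $d(x,y)=1$. The quadratic equation in Lemma \ref{wall} makes $E$ a unit of $\I_x\HH\I_x$. So in both cases of that lemma $\I_x\I_y\I_x$ is a unit of $\I_x\HH\I_x$. By symmetry $\I_y\I_x\I_y$ is a unit of $\I_y\HH\I_y$. Thus $\I_y\I_x$ has a left and a right inverse.
\end{proof}

\subsection{Braid and quadratic relations}\label{relations}
Put $\theta_{x,y}=q^{d(x,y)/2}\,\I_x\I_y$. Then $g\,\theta_{x,y}=\theta_{gx,gy}\,g$ for $g\in N_\chi$.

\begin{lm}\label{theta}
If no relevant wall separates $y$ from both $x$ and $z$, then $\theta_{x,y}\theta_{y,z}=\theta_{x,z}$.
\end{lm}

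\begin{proof}
The case $d(x,y)=0$ is trivial. Suppose that a single wall separates $x$ from $y$. If $z$ is on the side of $y$, apply Lemma \ref{between}. Otherwise the wall is not relevant, and Lemmas \ref{between} and \ref{wall}(i) give $\theta_{x,y}\theta_{y,z}=\theta_{x,y}\theta_{y,x}\theta_{x,z}=\theta_{x,z}$.

If $d(x,y)>1$, take $x'$ as in \eqref{step}. The triples $(x,x',y)$, $(x',y,z)$ and $(x,x',z)$ all satisfy the hypothesis. By induction on $d(x,y)$,
\[
\theta_{x,y}\theta_{y,z}=\theta_{x,x'}\theta_{x',y}\theta_{y,z}=\theta_{x,x'}\theta_{x',z}=\theta_{x,z}.\qedhere
\]
\end{proof}

For $g\in N_\chi$, write $\ell(g)=\ell(\pr(g))$ and define
\[
E_g=\theta_{x_0,gx_0}\,g=q^{d(x_0,gx_0)/2}\,\I_{x_0}\,g\,\I_{x_0}\in\HH(\ol G,\rho_\chi).
\]
Thus $E_1$ is the identity, and $E_{gt}=\chi(t)E_g$ for $t\in\ol T_0$. A lift of $w\in W_\chi$ is denoted by $\dot w$.

\begin{thm}\label{hecke}
The elements $E_g$ have the following properties.
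\begin{itemize}
\item[(i)] The $E_{\dot w}$, $w\in W_\chi$, are linearly independent, and $E_{\dot w}$ spans the space of elements of $\HH(\ol G,\rho_\chi)$ supported in $\ol{J_\chi}\dot w\ol{J_\chi}$.
\item[(ii)] If $\ell(gh)=\ell(g)+\ell(h)$, then $E_gE_h=E_{gh}$.
\item[(iii)] If $s_a\in S_\chi^0$ and $m\in M_a$, then $E_m^2=E_1+(q^{1/2}-q^{-1/2})E_m$.
\end{itemize}
\end{thm}

\begin{proof}
Write $x=x_0$.

(i) Corollary \ref{invertible} gives $E_{\dot w}\ne0$. The group $\ol{J_\chi}$ lies over a subgroup of the standard Iwahori subgroup, so the double cosets are disjoint by the Iwahori--Bruhat decomposition.

(ii) The hypothesis says that no relevant wall separates $gx$ from both $x$ and $ghx$. So $E_gE_h=\theta_{x,gx}\theta_{gx,ghx}\,gh=E_{gh}$ by Lemma \ref{theta}.

(iii) Since $H_a$ supports a face of $A_{\chi,0}$, there is a generic $y\in A_{\chi,0}$ with $d(y,s_ay)=1$. No relevant wall separates $x$ from $y$. By Lemma \ref{theta}, the map $f\mapsto\theta_{y,x}f\theta_{x,y}$ is therefore an algebra isomorphism $\I_x\HH\I_x\to\I_y\HH\I_y$, and it sends $E_m$ to
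\[
\theta_{y,x}\,\theta_{x,s_ax}\,\theta_{s_ax,s_ay}\,m=\theta_{y,s_ay}\,m=q^{1/2}\I_ym\I_y .
\]
Now apply Lemma \ref{wall}(ii) to $y$ and $s_ay$.
\end{proof}

\subsection{Types for genuine principal series representations}

\begin{lm}\label{jacquet}
Let $\VV$ be a representation of $\ol G$, let $P$ be a positive system, and let $j:\VV\to\VV_P$ be the projection onto the $U_P$-coinvariants. Then $j$ maps $\I_x\VV$ bijectively onto $\I_T\VV_P$.
\end{lm}

\begin{proof}
Choose $\lambda\in V$ on which all roots in $P$ are positive, and consider the generic points $y=x+t\lambda$ with $t\geq0$. As $t\to\infty$, the groups $U_{P,y}$ increase to $U_P$ and the groups $U_{-P,y}$ decrease to $1$. If $\xi\in\I_T\VV$ is fixed by $U_{-P,y}$, then \eqref{factor} gives
\begin{equation}\label{average}
\I_y\xi=[U_{P,y}]\xi,\qquad\text{so}\qquad j(\I_y\xi)=j(\xi).
\end{equation}
This applies to every $\xi\in\I_x\VV$. If such a vector has $j(\xi)=0$, then $\I_y\xi=[U_{P,y}]\xi=0$ for large $t$, and $\xi=0$ by Corollary \ref{invertible}.

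Any element of $\I_T\VV_P$ is $j(\xi)$ for some $\xi\in\I_T\VV$, and \eqref{average} applies to $\xi$ for large $t$. Corollary \ref{invertible} provides $\xi'\in\I_x\VV$ with $\I_y\xi'=\I_y\xi$. Then $j(\xi')=j(\xi)$.
\end{proof}

\begin{thm}\label{type}
An irreducible representation $\Pi$ of $\ol G$ contains $(\ol{J_\chi},\rho_\chi)$ if and only if its inertial support is $[\ol T,\pi_\chi]_{\ol G}$.
\end{thm}

\begin{proof}
Suppose that $\Pi$ has this inertial support. By \S\ref{support}, for some $P$ it embeds in the representation induced from $\ol TU_P$ by an unramified twist of $\pi_\chi$. Frobenius reciprocity shows that $\Pi_P$ contains $\chi$. So $\Pi$ contains $\rho_\chi$, by Lemma \ref{jacquet}.

Conversely, suppose that $\Pi$ contains $\rho_\chi$, and take $P=\Phi^+$. By Lemma \ref{jacquet}, the isotypic parts of $\Pi_P$ for the $\ol T$-conjugates of $\chi$ add up to a nonzero $\ol T$-stable direct summand. Since $\ol G/\ol B$ is compact, $\Pi_P$ is finitely generated over $\ol T$, so this summand has an irreducible quotient. That quotient contains $\chi$, and is an unramified twist of $\pi_\chi$ by Lemma \ref{torus}. As the modulus character is unramified, Frobenius reciprocity gives the required inertial support.
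\end{proof}

\section{Local Shimura correspondence}

\subsection{A character extension}

\begin{lm}\label{ext}
The character $\chi$ extends to a character $\wt\chi$ of $\pr^{-1}(W_{\chi,\ex})$ which is trivial on $M_a$ for every $a\in\Phi_{\chi,\af}$.
\end{lm}

\begin{proof}
We work in $\Gamma=\pr^{-1}(W_{\chi,\ex})/\ker\chi$. For $a\in\Phi_{\chi,\af}$, the set $M_a=M_{-a}$ has a single image in $\Gamma$, which we call $m(s_a)$. By \eqref{M}, these elements are involutions, and each $\Gamma$-conjugate of one of them is $m(\sigma)$, where $\sigma$ is the reflection over which it lies.

Let $\sigma,\tau\in S_\chi^0$, with $\sigma\tau$ of finite order $k$. The word $(m(\sigma)m(\tau))^{k-1}m(\sigma)$ is a palindrome of odd length in involutions, so it is conjugate to its middle letter. It lies over $(\sigma\tau)^{k-1}\sigma=\tau$, so it equals $m(\tau)$. Thus $(m(\sigma)m(\tau))^k=1$, and $\sigma\mapsto m(\sigma)$ extends from $S_\chi^0$ to a homomorphic section $W_\chi^0\to\Gamma$.

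The image $R$ of this section meets $\ol T_0/\ker\chi$ trivially. It contains every $m(s_a)$, because $s_a$ is $W_\chi^0$-conjugate into $S_\chi^0$. So $R$ is generated by all the $m(s_a)$, and is normal in $\Gamma$. Since $W_{\chi,\ex}=W^0_\chi Y_{Q,n}$, the group $\Gamma/R$ is a quotient of $A$, and is abelian by \eqref{A}. The character $\chi$ of its subgroup $\ol T_0/\ker\chi$ therefore extends to it.
\end{proof}

\subsection{Comparison with $G_{Q,n}$}
Following \cite{Wa}, define
\begin{equation}\label{Hex}
\HH(W_{\chi,\ex})=\big\{f\in\HH(\ol G,\rho_\chi):\operatorname{supp}f\subset\ol{J_\chi}\,\pr^{-1}(W_{\chi,\ex})\,\ol{J_\chi}\big\}.
\end{equation}
For $w\in W_{\chi,\ex}$, the element $e_w=\wt\chi(\dot w)^{-1}E_{\dot w}$ does not depend on the lift. By Theorem \ref{hecke} and Lemma \ref{ext}, the $e_w$ form a basis of $\HH(W_{\chi,\ex})$, and
\begin{equation}\label{IM}
\begin{aligned}
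e_we_{w'}&=e_{ww'}&&\text{if }\ell(ww')=\ell(w)+\ell(w'),\\
e_\sigma^2&=e_1+(q^{1/2}-q^{-1/2})e_\sigma&&\text{if }\sigma\in S_\chi^0 .
\end{aligned}
\end{equation}
Each $w\in W_{\chi,\ex}$ is a product of $\ell(w)$ elements of $S_\chi^0$ and one element of length zero. So \eqref{IM} expresses every product $e_we_{w'}$ in the basis. Hence $\HH(W_{\chi,\ex})$ is a subalgebra, namely the affine Hecke algebra of $(W_{\chi,\ex},S^0_\chi,\ell)$ with parameter $q$. It remains to compare these data with those of $G_{Q,n}$.

Let $\Phi_\chi^\diamondsuit=\{\alpha\in\Phi:\chi_\alpha^{n_\alpha}=1\}$. We prove the following statement of \cite[Proposition 4.2]{Wa} by the usual construction of a special point.

\begin{lm}\label{shift}
There is $v\in V$ such that $\Phi_{\chi,\af}=\{\alpha-\alpha(v)+kn_\alpha:\alpha\in\Phi_\chi^\diamondsuit,\ k\in\Z\}$.
\end{lm}

\begin{proof}
The characters of $O_F^\times$ of order dividing $n_\alpha$ form a cyclic group of order $n_\alpha$, generated by $\epsilon((\varpi,-)_n)^{Q(\alpha^\vee)}$. By \eqref{chia}, the set $\{k:\chi_{\alpha+k}=1\}$ is thus a coset of $n_\alpha\Z$ if $\alpha\in\Phi_\chi^\diamondsuit$, and is empty otherwise. So $\Phi_\chi^\diamondsuit$ is the set of linear parts of $\Phi_{\chi,\af}$. In particular it is stable under its own reflections, and is a root system.

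Lift a base of it to $a_1,\dots,a_l\in\Phi_{\chi,\af}$, and let $v$ be a common zero of the $a_i$. Every $\alpha\in\Phi_\chi^\diamondsuit$ is the linear part of some $wa_i$ with $w\in\langle s_{a_1},\dots,s_{a_l}\rangle$. As $w$ fixes $v$, we get $\alpha-\alpha(v)=wa_i\in\Phi_{\chi,\af}$.
\end{proof}

It follows that $W_{\chi,\ex}=\mathsf t_v\big(Y_{Q,n}\rtimes W(\Phi_\chi^\diamondsuit)\big)\mathsf t_v^{-1}$, which is how this group is defined in \cite[\S5.1]{Wa}, with $-v$ in place of $v$.

Rescaling roots does not change the multiplicities of the bonds, so $G_{Q,n}$ also satisfies \eqref{hyp}. Everything above therefore applies to $(G_{Q,n},\chi_{Q,n})$, viewed as a cover of degree one with the same space $V$. Denote the resulting basis by $e_w^{Q,n}$.

\begin{thm}\label{LSC}
There is a group isomorphism $\Psi:W_{\chi_{Q,n},\ex}\to W_{\chi,\ex}$ for which
\[
\Upsilon:\HH(W_{\chi_{Q,n},\ex})\longrightarrow\HH(W_{\chi,\ex}),\qquad e^{Q,n}_w\longmapsto e_{\Psi(w)}
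\]
is an isomorphism of $\C$-algebras.
\end{thm}

\begin{proof}
The composite of $\chi_{Q,n}$ with the coroot $n_\alpha\alpha^\vee$ is $\chi_\alpha^{n_\alpha}$. So the relevant hyperplanes for $G_{Q,n}$ are the $\{\alpha/n_\alpha+k=0\}$, with $\alpha\in\Phi_\chi^\diamondsuit$ and $k\in\Z$. By Lemma \ref{shift}, $\mathsf t_v$ carries them onto the relevant hyperplanes for $\ol G$. Choose $w_0\in W_\chi^0$ such that $w_0\mathsf t_v$ carries $A_{\chi_{Q,n},0}$ onto $A_{\chi,0}$, and let $\Psi$ be conjugation by $w_0\mathsf t_v$. It maps $W^0_{\chi_{Q,n}}$ onto $W_\chi^0$ and preserves $Y_{Q,n}$, so it maps $W_{\chi_{Q,n},\ex}$ onto $W_{\chi,\ex}$. It matches the simple reflections and the length functions, and hence the relations \eqref{IM}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{A complement}\label{complement}
The following result was not needed above. It shows that the description of the support, which is an input in \cite{Ro,Wa}, can instead be deduced from wall crossing.

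\begin{prop}
The $E_{\dot w}$, $w\in W_\chi$, form a basis of $\HH(\ol G,\rho_\chi)$.
\end{prop}

\begin{proof}
Let $\mathcal A_{x,z}$ be the span of the elements $\I_xg\I_z=\I_x\I_{gz}\,g$, with $g\in N_\chi$. We first show that
\begin{equation}\label{stable}
\I_x\mathcal A_{y,z}\subset\mathcal A_{x,z}.
\end{equation}
By Lemma \ref{between} we may assume $d(x,y)=1$, and it suffices to prove $\I_x\I_y\I_z\in\mathcal A_{x,z}$ for all $z$. If $z$ is on the side of $y$, this product is $\I_x\I_z$. Otherwise it is $\I_x\I_y\I_x\I_z$. By Lemma \ref{wall}, the latter is a multiple of $\I_x\I_z$ plus, for a relevant wall, a multiple of $\I_xm\I_x\I_z=m\I_y\I_x\I_z=m\I_y\I_z=\I_xm\I_z$. This proves \eqref{stable}.

It is now enough to show, for every $x$, that a function $f\in\I_x\HH\I_x$ vanishing on $N_\chi$ is zero. Since $\I_x$ acts on either side of $L^2(\ol G)$ as an orthogonal projection, the hypothesis is equivalent to $f\perp\mathcal A_{x,x}$. It also forces $f$ to vanish on $\ol N$, by $\ol T_0$-equivariance. We use induction on the number of Bruhat cells $\ol Bw\ol B$ meeting $\operatorname{supp}f$.

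Let $C$ be such a cell of least dimension. Its boundary misses $\operatorname{supp}f$, so $C\cap\operatorname{supp}f$ is compact. Take $P=\Phi^+$ and $y=x+t\lambda$ as in Lemma \ref{jacquet}, with $t$ so large that this compact set lies in $U_{P,y}\ol NU_{P,y}$. Put
\[
f'=\I_yf\I_y=[U_{P,y}]\,f\,[U_{P,y}].
\]
By \eqref{stable} we have $\I_x\mathcal A_{y,y}\I_x\subset\mathcal A_{x,x}$, so $f'\perp\mathcal A_{y,y}$. Hence $f'$ vanishes on $U_{P,y}\ol NU_{P,y}$. But this set contains $C\cap\operatorname{supp}f'$, so $f'$ vanishes on $C$. Averaging over $U_{P,y}$ introduces no new cells. Thus $f'=0$ by induction, and $f=0$ by Corollary \ref{invertible}.
\end{proof}

\end{document}
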